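\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.8cm,right=2.8cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}

\title[Short proofs for the NLS-$\delta'_s$ equation]
{Ground states and instability for the NLS-$\delta'_s$ equation on the star graph: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Goloshchapova's main theorems on the focusing nonlinear Schr\"odinger equation with $\delta'_s$ coupling of intensity $\beta$ on a star graph with $N$ edges. A ground state is obtained by rearranging each edge separately. This works for all $\beta<0$ and $\omega>N^2/\beta^2$. The positive stationary solutions are counted by Descartes' rule of signs.

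The remaining results follow from one criterion. If two edges of a positive solution carry the same function $\psi$, and $\psi'(0)\psi''(0)>0$, then the solution is not a ground state, and it is spectrally and orbitally unstable. No Morse index is computed. Orbital instability is proved for every power $p>1$, where the original theorems require $p>2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be the metric graph formed by $N\geq2$ copies of $\mathbb{R}^+=(0,\infty)$ joined at the origin. A function on $\Gamma$ is a vector $v=(v_j)_{j=1}^N$ of complex functions on $\mathbb{R}^+$. We are concerned with the equation
\begin{equation}\label{NLS}
i\partial_tu=-\Delta_\beta u-g(u),\qquad g(u)=|u|^{p-1}u,
\end{equation}
where $p>1$, $\beta\in\mathbb{R}\setminus\{0\}$, and $\Delta_\beta v=(v_j'')_{j=1}^N$ on the domain
\begin{equation}\label{dom}
\dom(\Delta_\beta)=\Big\{v\in H^2(\Gamma):\ v_1'(0)=\ldots=v_N'(0),\quad \sum_{j=1}^Nv_j(0)=\beta v_1'(0)\Big\}.
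\end{equation}
These vertex conditions are called the $\delta'_s$ coupling. The operator $-\Delta_\beta$ is self-adjoint, and its quadratic form is
\[
F_\beta(v)=\|v'\|_2^2+\frac1\beta\Big|\sum_{j=1}^Nv_j(0)\Big|^2,\qquad v\in H^1(\Gamma).
\]
Functions in $H^1(\Gamma)$ obey no condition at the vertex, so they can be modified on each edge independently. We use this freedom throughout.

The case $N=2$ is equivalent to the $\delta'$ interaction on the line. For attractive coupling, Adami and Noja \cite{AN} determined the ground states and found that their symmetry breaks at a critical frequency. Angulo and Goloshchapova studied repulsive coupling on the line in \cite{AG20}, and the symmetric standing wave on $\Gamma$ in \cite{AG18}. For general $N$ the corresponding frequency is
\[
\omega_*=\frac{p+1}{p-1}\,\frac{N^2}{\beta^2}.
\]
The results that we reprove are due to Goloshchapova \cite{G}, and we know of no other proofs of them for general $N$. They fall into three parts.

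Firstly, \cite[Theorem 3.1]{G} gives a minimizer of the action on the Nehari manifold for $\beta$ in a bounded interval $(\beta^*,-N/\sqrt\omega)$. The proof evaluates the limit problem $\beta=\infty$ using the symmetric rearrangement of \cite{ACFN} and a result of \cite{AN}. It then establishes a strict inequality between the two infima and applies the Brezis--Lieb lemma. We observe that decreasing rearrangement of each component does not increase $F_\beta$ when $\beta<0$. Dominated convergence then gives a minimizer for all $\beta<-N/\sqrt\omega$ (Theorem \ref{exist}). Obtaining compactness from monotonicity is a classical device \cite{St,BL}. For other uses of rearrangements on graphs see \cite{AST}.

Secondly, for $\omega>\omega_*$, \cite[Theorems 4.2 and 4.4]{G} list the candidates $\phi_\beta,\phi_1,\ldots,\phi_{N-1}$ and show that for $\beta<0$ a minimizer, if there is one, must be $\phi_1$. We keep the reduction to an algebraic system from \cite{AN,G} and count its solutions by Descartes' rule (Theorem \ref{list}). We also keep the idea of \cite{G} to discard candidates by the second variation. There it is implemented by the Sturm theory on star graphs of \cite{KP,K}. Here one explicit test function suffices (Theorem \ref{ident}).

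Lastly, \cite[Theorems 5.2 and 5.23]{G} give conditions for the spectral instability of $\phi_\beta$ and $\phi_k$, and for their orbital instability when $p>2$. The proofs combine the Morse indices of two operators, the Grillakis/Jones theorem \cite{Gr,J}, smoothness of the data-solution map, and a theorem from \cite{HPW}. We perturb two equal edges with opposite signs, which leaves a Neumann problem on one half-line. An eigenvalue then comes from the sign change of a $2\times2$ determinant. This is the usual shooting, or Evans function, argument (compare \cite{J,PW}). The passage to orbital instability adapts the scheme of \cite{HPW,GSS,SS} and is written out in full. A pointwise estimate of the nonlinear remainder replaces smoothness of the flow and covers all $p>1$ (Theorem \ref{instab}). On $\mathbb{R}^n$, Georgiev and Ohta \cite{GO} treated such powers by Strichartz estimates and a spectral mapping theorem.

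None of the results of \cite{G} is used in our proofs. We do not revisit its results on well-posedness, on stability within symmetric subspaces, or on blow-up. Sections \ref{sec2}, \ref{sec3} and \ref{sec4} treat the three parts in the order above.

\medskip
\textbf{Notation.} We put $L^q(\Gamma)=\bigoplus_{j=1}^NL^q(\mathbb{R}^+)$, with norm $\|\cdot\|_q$, and $H^s(\Gamma)=\bigoplus_{j=1}^NH^s(\mathbb{R}^+)$. These are regarded as real vector spaces, and $H^1$ stands for $H^1(\Gamma)$. Products, quotients and moduli are taken componentwise. The letter $C$ denotes positive constants that may change from line to line. Throughout the paper $\omega>N^2/\beta^2$, that is,
\[
a:=|\beta|\sqrt\omega>N.
\]

\section{Existence of the ground state}\label{sec2}

The function $e^{i\omega t}\phi$ solves \eqref{NLS} when
\begin{equation}\label{stat}
-\Delta_\beta\phi+\omega\phi-g(\phi)=0,\qquad \phi\in\dom(\Delta_\beta).
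\end{equation}
Put $Q(v)=F_\beta(v)+\omega\|v\|_2^2$. A \emph{ground state} is a minimizer of the action
\[
S_\omega(v)=\tfrac12Q(v)-\tfrac1{p+1}\|v\|_{p+1}^{p+1}
\]
on the Nehari manifold $\mathcal N=\{v\in H^1\setminus\{0\}:\ Q(v)=\|v\|_{p+1}^{p+1}\}$.

\begin{theorem}\label{exist}
Let $p>1$, $\beta<0$ and $\omega>N^2/\beta^2$. Then a ground state exists.
\end{theorem}

We recall the basic properties of the nonincreasing rearrangement $f^*$ of $|f|$. If $f\in H^1(\mathbb{R}^+)$, then $f^*\in H^1(\mathbb{R}^+)$ and
\begin{equation}\label{PS}
\|(f^*)'\|_2\leq\|f'\|_2,\qquad \|f^*\|_q=\|f\|_q\quad(2\leq q\leq\infty).
\end{equation}
See \cite[Section 3.3 and Lemma 7.17]{LL}, applied to the even extension of $|f|$.

\begin{proof}[Proof of Theorem \ref{exist}]
\textit{Step 1.} From $|v_j(0)|^2\leq2\|v_j\|_2\|v_j'\|_2$ and the Cauchy--Schwarz inequality we get
\[
\frac1{|\beta|}\Big|\sum_{j=1}^Nv_j(0)\Big|^2\leq\frac Na\big(\|v'\|_2^2+\omega\|v\|_2^2\big).
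\]
Since $a>N$, $Q^{1/2}$ is an equivalent Hilbert norm on $H^1$ (for either sign of $\beta$). Each ray $\{sv:s>0\}$, $v\neq0$, meets $\mathcal N$ exactly once, and at that point the action equals
\[
\tfrac{p-1}{2(p+1)}W(v)^{\frac{p+1}{p-1}},\qquad\text{where}\quad W(v)=\frac{Q(v)}{\|v\|_{p+1}^2}.
\]
Thus the ground states are the minimizers of $W$ on $H^1\setminus\{0\}$, scaled to lie on $\mathcal N$.

\noindent\textit{Step 2.} Let $v^*=(v_j^*)_{j=1}^N$. We have $v_j^*(0)=\|v_j\|_\infty\geq|v_j(0)|$. As $\beta<0$, this and \eqref{PS} give $W(v^*)\leq W(v)$. Hence $W$ has a minimizing sequence $\{v^n\}$ with $\|v^n\|_{p+1}=1$ whose components are nonnegative and nonincreasing. It is bounded in $H^1$, so a subsequence converges to some $v$ weakly in $H^1$, and therefore pointwise. By monotonicity,
\[
(1+x)\,v^n_j(x)^2\leq\|v^n\|_\infty^2+\|v^n\|_2^2\leq C.
\]
Since $(1+x)^{-(p+1)/2}$ is integrable, dominated convergence yields $\|v\|_{p+1}=1$. Finally, $Q(v)\leq\liminf Q(v^n)$, so $v$ minimizes $W$.
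\end{proof}

\section{Identification of the ground states}\label{sec3}

Put $\kappa=\frac{p-1}2\sqrt\omega$ and $t_*=\sqrt{\frac{p-1}{p+1}}$. The soliton $\varphi(x)=\big(\tfrac{(p+1)\omega}2\sech^2\kappa x\big)^{\frac1{p-1}}$ solves $\varphi''=\omega\varphi-\varphi^p$ on $\mathbb{R}$, and
\begin{equation}\label{der}
\varphi'=-\sqrt\omega\,\tanh(\kappa x)\,\varphi,\qquad
\varphi''=\tfrac{(p+1)\omega}2\big(\tanh^2\kappa x-t_*^2\big)\varphi.
\end{equation}
A nonnegative solution $\psi\in H^2(\mathbb{R}^+)$ of the same equation satisfies $(\psi')^2=\omega\psi^2-\frac2{p+1}\psi^{p+1}$. By uniqueness for the Cauchy problem, it is either zero or a translate of $\varphi$.

Call a solution $\phi=(\psi_j)_{j=1}^N$ of \eqref{stat} \emph{positive} if all $\psi_j$ are positive, so that $\psi_j=\varphi(\cdot+x_j)$. By \eqref{dom}, $\psi_j'(0)$ has the sign of $\beta$. Hence $x_j$ has the opposite sign and is determined by $t_j=\tanh(\kappa|x_j|)\in(0,1)$. By \eqref{der}, $|\psi_j'(0)|=\sqrt\omega\,t_j\psi_j(0)$, so $|\psi_j'(0)|^{p-1}$ is a fixed multiple of $f(t_j)$, where $f(t)=t^{p-1}(1-t^2)$. The vertex conditions are therefore equivalent to
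\begin{equation}\label{system}
f(t_1)=\ldots=f(t_N),\qquad \sum_{j=1}^N\frac1{t_j}=a.
\end{equation}
The choice $t_1=\ldots=t_N=N/a$ gives the symmetric solution, denoted by $\phi_\beta$. Note that $t_*-N/a$ has the sign of $\omega-\omega_*$.

\begin{theorem}\label{list}
Let $\beta\neq0$ and $\omega>\omega_*$. For each $k=1,\ldots,N-1$ there is exactly one positive solution $\phi_k$ with
\begin{equation}\label{typek}
t_1=\ldots=t_k<t_*<t_{k+1}=\ldots=t_N.
\end{equation}
Up to permutations of the edges, the positive solutions are $\phi_\beta,\phi_1,\ldots,\phi_{N-1}$.
\end{theorem}

\begin{proof}
The function $f$ increases strictly on $[0,t_*]$ and decreases strictly on $[t_*,1]$. So a nonconstant solution of \eqref{system} has the form \eqref{typek} after a permutation. With $m=N-k$ and $r=t_N/t_1>1$, the system reads
\[
t_1^2=\frac{r^{p-1}-1}{r^{p+1}-1},\qquad t_1=\frac{kr+m}{ar}.
\]
The first equation guarantees $t_N=rt_1<1$. Thus the solutions correspond to the zeros $r>1$ of
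\begin{align*}
P(r)&=(kr+m)^2(r^{p+1}-1)-a^2r^2(r^{p-1}-1)\\
&=k^2r^{p+3}+2km\,r^{p+2}-(a^2-m^2)r^{p+1}+(a^2-k^2)r^2-2km\,r-m^2.
\end{align*}
We have $P(0)<0$, $P(1)=0$, $P'(1)=(p+1)N^2-(p-1)a^2<0$ and $P(+\infty)=+\infty$. Hence $P$ vanishes in $(0,1)$, at $1$, and in $(1,\infty)$.

Descartes' rule bounds the number of positive zeros by the number of sign changes of the coefficients, ordered by exponent. It is valid for real exponents \cite{Ja}. Here there are three sign changes, so the zero in $(1,\infty)$ is unique.
\end{proof}

\begin{remark}
The critical points listed in \cite[Theorem 4.2]{G} are the positive ones, up to a common phase. Some such restriction is necessary, since $(\varphi,-\varphi,0,\ldots,0)$ also solves \eqref{stat}.
\end{remark}

The rest of the paper is based on the following condition on a positive solution $\phi$:
\begin{equation}\label{star}
\text{two components of $\phi$ equal the same function $\psi$, and }\ \psi'(0)\psi''(0)>0.
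\end{equation}
When it holds, we number the edges so that these are the first two components. By \eqref{der}, $\psi_j'(0)\psi_j''(0)$ has the sign of $\beta(t_j-t_*)$. Therefore \eqref{star} holds in each of these cases:
\begin{equation}\label{cases}
\begin{array}{lll}
\phi=\phi_\beta:&\quad\beta<0,\ \omega>\omega_*,&\quad\text{or}\quad\beta>0,\ \omega<\omega_*;\\[2pt]
\phi=\phi_k:&\quad\beta<0,\ k\geq2,&\quad\text{or}\quad\beta>0,\ N-k\geq2.
\end{array}
\end{equation}

\begin{theorem}\label{ident}
Let $\beta<0$ and $\omega>\omega_*$. Up to permutations of the edges, the ground states are exactly $e^{i\theta}\phi_1$, $\theta\in\mathbb{R}$.
\end{theorem}

\begin{proof}
\textit{Step 1.} Let $u$ be a ground state and $\phi=|u|=(\psi_j)_{j=1}^N$. Since $Q(\phi)\leq Q(u)$ and $u$ minimizes $W$, we have $Q(\phi)=Q(u)$, and $\phi$ is a ground state too. On $\mathcal N$ the equation $W'(\phi)=0$ is the weak form of \eqref{stat}, so $\phi$ solves \eqref{stat}. If one component vanished identically, \eqref{dom} and $\phi\geq0$ would give $\psi_j'(0)=\psi_j(0)=0$ for all $j$, hence $\phi=0$. So $\phi$ is positive. Writing $u_j=\zeta_j\psi_j$ with $|\zeta_j|=1$, we obtain
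\[
0=Q(u)-Q(\phi)=\sum_j\|\psi_j\zeta_j'\|_2^2+\frac1{|\beta|}\bigg[\Big(\sum_j\psi_j(0)\Big)^2-\Big|\sum_j\zeta_j(0)\psi_j(0)\Big|^2\bigg].
\]
Both terms are nonnegative. Hence the $\zeta_j$ are constant and equal, that is, $u=e^{i\theta}\phi$.

\noindent\textit{Step 2.} Suppose that $\phi$ satisfies \eqref{star}, and take $h=(\psi',-\psi',0,\ldots,0)\in H^1$. The vertex term of $Q(h)$ vanishes, and $\psi'''=(\omega-p\psi^{p-1})\psi'$. Therefore
\[
b:=Q(h)-p\int_\Gamma\phi^{p-1}h^2\,dx=2\int_0^\infty(\psi'\psi'')'\,dx=-2\psi'(0)\psi''(0)<0.
\]
Exchanging the first two edges shows that $Q(\phi+sh)$ and $\|\phi+sh\|_{p+1}^{p+1}$ are even in $s$. Both equal $Q(\phi)$ at $s=0$. Expanding them to second order, which is legitimate since $|h|\leq\sqrt\omega\,\phi$, we get
\[
W(\phi+sh)=W(\phi)\Big(1+\frac{b}{Q(\phi)}\,s^2+o(s^2)\Big).
\]
This contradicts the minimality of $\phi$.

By Theorem \ref{list} and \eqref{cases}, only $\phi_1$ and its permutations remain. They are ground states because a ground state exists and the problem is invariant under permutations and phase rotations.
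\end{proof}

\section{Orbital and spectral instability}\label{sec4}

Let $\phi$ be a positive solution. The substitution $u=e^{i\omega t}(\phi+v)$ turns \eqref{NLS} into
\begin{equation}\label{lin}
\partial_tv=Av+iR(v),\qquad A=i(\Delta_\beta-\omega+V),
\end{equation}
where
\[
Vv=\phi^{p-1}\big(v+(p-1)\re v\big),\qquad R(v)=g(\phi+v)-g(\phi)-Vv.
\]
The operators $V$ and $A=-iS_\omega''(\phi)$ are $\mathbb{R}$-linear. Solutions of \eqref{NLS} are understood as continuous $H^1$-valued functions satisfying Duhamel's formula.

\begin{definition}
The wave $e^{i\omega t}\phi$ is spectrally unstable if $A$ has an eigenvalue with positive real part. It is orbitally stable if, for every $\varepsilon>0$, all initial data sufficiently close to $\phi$ in $H^1$ give global solutions with $\inf_\theta\|u(t)-e^{i\theta}\phi\|_{H^1}<\varepsilon$ for all $t$. If this fails, it is orbitally unstable.
\end{definition}

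\begin{theorem}\label{instab}
Let $p>1$. If a positive solution $\phi$ satisfies \eqref{star}, then $e^{i\omega t}\phi$ is spectrally and orbitally unstable. In particular, this applies to

$(i)$ $\phi_\beta$, if $\beta<0$ and $\omega>\omega_*$, or if $\beta>0$ and $N^2/\beta^2<\omega<\omega_*$;

$(ii)$ $\phi_k$ with $\omega>\omega_*$, if $\beta<0$ and $k\geq2$, or if $\beta>0$ and $N-k\geq2$.
\end{theorem}

\begin{remark}
In \cite[Theorems 5.2 and 5.23]{G}, orbital instability is obtained for $p>2$, and the last case is obtained for $N-k\geq4$.
\end{remark}

The theorem follows from \eqref{cases} and the two propositions below.

\subsection{Spectral instability via reduction to the half-line}

\begin{proposition}\label{spectral}
If $\phi$ satisfies \eqref{star}, then $A$ has an eigenvalue $\lambda>0$.
\end{proposition}

\begin{proof}
If $w\in H^2(\mathbb{R}^+)$ and $w'(0)=0$, then $(w,-w,0,\ldots,0)\in\dom(\Delta_\beta)$. So it suffices to find $\lambda>0$ and a nonzero $w\in H^2(\mathbb{R}^+)$ with $w'(0)=0$ and
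\begin{equation}\label{ode}
w''=\mu^2w-V(x)w,\qquad \mu=\sqrt{\omega-i\lambda},\quad\re\mu>0.
\end{equation}
Here $V(x)w=\psi(x)^{p-1}(w+(p-1)\re w)$.

\noindent\textit{Step 1.} We construct decaying solutions of \eqref{ode} for $\lambda\geq0$ by the standard Volterra iteration. With $w=e^{-\mu x}z$ the equation becomes $z''=2\mu z'-G(x)z$, where
\[
G(x)z=e^{\mu x}V(x)(e^{-\mu x}z),\qquad |G(x)z|\leq p\,\psi(x)^{p-1}|z|.
\]
Given $c\in\mathbb{C}$, consider
\[
z(x)=c-\int_x^\infty\frac{1-e^{-2\mu(y-x)}}{2\mu}\,G(y)z(y)\,dy.
\]
The fraction has modulus at most $1/|\mu|\leq1/\sqrt\omega$. Hence the $n$th term of the iteration series is bounded by $|c|K^n/n!$, where $K=\frac p{\sqrt\omega}\int_0^\infty\psi^{p-1}dx$. Its sum is a solution with $|z|\leq e^K|c|$, which is $\mathbb{R}$-linear in $c$ and, by dominated convergence, continuous in $\lambda$. Moreover,
\[
z'(x)=\int_x^\infty e^{-2\mu(y-x)}G(y)z(y)\,dy.
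\]
Thus $w_c=e^{-\mu x}z$ solves \eqref{ode}, belongs to $H^2(\mathbb{R}^+)$, and satisfies $e^{\mu x}w_c(x)\to c$ as $x\to\infty$.

Let $D(\lambda)$ be the determinant of the $\mathbb{R}$-linear map $c\mapsto w_c'(0)$ on $\mathbb{C}=\mathbb{R}^2$. It is continuous on $[0,\infty)$. The two integral formulas give
\[
w_c'(0)=z'(0)-\mu z(0)=-\mu c+O(|c|)
\]
uniformly in $\lambda$. Therefore $D(\lambda)=|\mu|^2+O(|\mu|)>0$ for large $\lambda$.

\noindent\textit{Step 2.} For $\lambda=0$ the real and imaginary parts decouple. The function $w_1$ is real and solves $w''=(\omega-p\psi^{p-1})w$, as does $\psi'$. The function $-iw_i$ is real and solves $w''=(\omega-\psi^{p-1})w$, as does $\psi$. In each case the Wronskian is constant and vanishes at infinity, so the two solutions are proportional. Comparing signs for large $x$, we find $w_1=-C_1\psi'$ and $w_i=iC_2\psi$ with $C_1,C_2>0$. Hence
\[
D(0)=-C_1C_2\,\psi''(0)\psi'(0)<0.
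\]
Consequently $D(\lambda)=0$ for some $\lambda>0$, and then $w_c'(0)=0$ for some $c\neq0$.
\end{proof}

\subsection{From spectral to orbital instability}

In this subsection $\|\cdot\|$ denotes the $H^1$-norm and the associated operator norm. By the spectral theorem, $e^{it(\Delta_\beta-\omega)}$ is a strongly continuous group on the form domain $(H^1,Q^{1/2})$. The operator $V$ is bounded on $H^1$, so $A$ also generates a strongly continuous group $e^{tA}$ on $H^1$.

\begin{proposition}\label{orbital}
Let $p>1$ and let $\phi$ be a positive solution. If $A$ has an eigenvalue $\lambda>0$, then $e^{i\omega t}\phi$ is orbitally unstable.
\end{proposition}

\begin{proof}
\textit{Step 1.} Put $\alpha=\min\{1,p-1\}$. We claim that
\begin{equation}\label{rem}
\|R(v)\|\leq C\|v\|^{1+\alpha}\qquad\text{for }\|v\|\leq1.
\end{equation}
By homogeneity, $R(v)=\phi^p\rho(z)$, where $z=v/\phi$ and $\rho(z)=g(1+z)-1-z-(p-1)\re z$. The function $\rho$ is of class $C^1$ on $\mathbb{R}^2$. Near $0$ it is smooth and vanishes to second order. Hence
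\[
|D\rho(z)|\leq C\big(|z|^\alpha+|z|^{p-1}\big),\qquad |\rho(z)|\leq C\big(|z|^\alpha+|z|^{p-1}\big)|z|.
\]
We have $R(v)'=\phi^{p-1}\big[p\phi'\rho(z)+D\rho(z)(v'-\phi'z)\big]$, and $|\phi'z|\leq\sqrt\omega\,|v|$ by \eqref{der}. Therefore
\[
|R(v)|+|R(v)'|\leq C\big(\phi^{p-1-\alpha}|v|^\alpha+|v|^{p-1}\big)\big(|v|+|v'|\big).
\]
Since $\alpha\leq p-1$ and $\|v\|_\infty\leq C\|v\|$, this proves \eqref{rem}.

\noindent\textit{Step 2.} The growth bound $\sigma=\lim_{t\to\infty}t^{-1}\log\|e^{tA}\|$ is finite, and $\sigma\geq\lambda>0$. Fix $\gamma$ with $\gamma<\sigma<(1+\alpha)\gamma$. By the uniform boundedness principle, $e^{-\gamma t}\|e^{tA}w\|$ is unbounded on $[0,\infty)$ for some $w\in H^1$. So there are arbitrarily large $T\geq1$ such that its maximum over $[0,T]$ is attained at $T$. For such $T$ and $0<\delta\leq\frac12$, put $\xi(t)=\delta e^{tA}w/\|e^{TA}w\|$. Then
\begin{equation}\label{xi}
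\|\xi(T)\|=\delta,\qquad\|\xi(t)\|\leq\delta e^{\gamma(t-T)}\quad(0\leq t\leq T).
\end{equation}
All constants below are independent of $\delta$ and $T$.

Assume that the wave is orbitally stable. For large $T$ the solution $u=e^{i\omega t}(\phi+v)$ with $v(0)=\xi(0)$ is then global. As long as $t\leq T$ and $\|v(s)\|\leq2\delta e^{\gamma(s-T)}$ on $[0,t]$, Duhamel's formula for \eqref{lin} and estimate \eqref{rem} give
\begin{equation}\label{duh}
\|v(t)-\xi(t)\|\leq C\int_0^t\|e^{(t-s)A}\|\big(\delta e^{\gamma(s-T)}\big)^{1+\alpha}ds\leq C\big(\delta e^{\gamma(t-T)}\big)^{1+\alpha},
\end{equation}
because $\sigma<(1+\alpha)\gamma$. For small $\delta$ this improves the assumed bound to $\|v(t)\|\leq\frac32\delta e^{\gamma(t-T)}$. By continuity, both estimates hold on all of $[0,T]$.

\noindent\textit{Step 3.} The distance from $u(T)$ to the orbit of $\phi$ equals $d=\|\phi+v(T)-e^{i\theta}\phi\|$ for some $\theta\in[-\pi,\pi]$. Since $d\leq\|v(T)\|\leq2\delta$, we have $|e^{i\theta}-1|\,\|\phi\|\leq4\delta$, so $\theta=O(\delta)$. By \eqref{duh},
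\[
\phi+v(T)-e^{i\theta}\phi=\xi(T)-i\theta\phi+O(\delta^{1+\alpha})\quad\text{in }H^1.
\]
Apply the bounded operator $B=I-e^{-A}$. It annihilates $i\phi$, since $A(i\phi)=0$ by \eqref{stat}. Using \eqref{xi}, we obtain
\[
\|B\|\,d\geq\|\xi(T)-\xi(T-1)\|-C\delta^{1+\alpha}\geq(1-e^{-\gamma})\delta-C\delta^{1+\alpha}.
\]
Fix $\delta$ so small that the right-hand side is positive. Then $d$ is bounded below independently of $T$, whereas $\|u(0)-\phi\|\leq\delta e^{-\gamma T}\to0$ as $T\to\infty$. This contradicts orbital stability.
\end{proof}

\end{document}
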